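\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\reals{{\mathbb R}}
\def\eps{{\varepsilon}}
\def\aff{\operatorname{aff}}
\def\cS{{\cal S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Similar triangles in four and five dimensions and incidences between points and non-degenerate spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s and Purdy asked how many equilateral triangles can be spanned by $n$ points in $\reals^d$. The order of magnitude is known for $d=2$ and for $d\ge6$. In $\reals^5$ there are sets with $\Omega(n^{7/3})$ such triangles, while the best upper bound, dating from 2007, is $O(n^{8/3})$.

We settle the five-dimensional problem for points on a sphere, where the answer is $\Theta(n^{7/3})$. For arbitrary points in $\reals^5$ we prove the bound $O(n^{12/5+\eps})$, which removes four fifths of the gap between the exponents. In $\reals^4$ we lower the best known bound from $O(n^{26/11+\eps})$ to $O(n^{16/7+\eps})$. These last two bounds do not match the known constructions. All three upper bounds hold for similar copies of any given triangle.

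The main tool is a new bound on the number of rich non-degenerate spheres of any dimension. Among $m$ points in $\reals^d$, the number of $j$-dimensional spheres that carry a non-degenerate set of at least $k$ of the points is
$$
O\left(\frac{m^{j+2+\eps}}{k^{j+3+1/j}}+\frac{m^{j+\eps}}{k^{j}}\right).
$$
Bounds of this form were previously known only for $j\le3$.
\end{abstract}

\noindent{\bf Keywords.} Combinatorial geometry, incidences, polynomial partitioning, similar triangles.

\section{Introduction}

\paragraph{Incidences between points and spheres.}
A \emph{$j$-sphere} in $\reals^d$ is a sphere of positive radius inside a $(j+1)$-dimensional flat. We write $\aff S$ for the affine hull of $S$. Many spheres can share a subsphere that contains many points of a set $P$. The incidence graph then contains a large complete bipartite graph, and no useful bound on its size is possible. To isolate this phenomenon, fix $\beta<1$, and call a nonempty finite set $Q\subset S$ \emph{$\beta$-non-degenerate on the sphere $S$} if no proper subflat of $\aff S$ contains more than $\beta|Q|$ points of $Q$. We will bound the number of spheres that carry large sets of this kind, and will account for all other incidences through the subspheres that cause them.

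\paragraph{Similar triangles in $\reals^d$.}
Our motivation is a question of Erd\H{o}s and Purdy~\cite{EP}: what is the largest number of equilateral triangles, of arbitrary sizes, spanned by $n$ points in $\reals^d$? One can ask the same about triangles similar to any given triangle. Once two vertices are fixed, the third is confined to a sphere, so this is an incidence problem.

In the plane the answer is $\Theta(n^2)$, and for $d\ge6$ three mutually orthogonal circles give $\Theta(n^3)$. In $\reals^5$, take a circle and a $2$-sphere of radius $1/\sqrt2$, centered at the origin and lying in orthogonal subspaces. Put $n/2$ points on the circle. On the $2$-sphere put $n/2$ points with $\Omega(n^{4/3})$ unit distances, as in Erd\H{o}s, Hickerson and Pach~\cite{EHP}. This yields $\Omega(n^{7/3})$ equilateral triangles~\cite{AF}. Note that the whole configuration lies on one $4$-sphere.

\paragraph{Background.}
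For $d=3,4$ the best known lower bound is $\Omega(n^2)$. Sharir, Sheffer and Zahl~\cite{SSZ} proved the upper bound $O(n^{15/7})$ in $\reals^3$. Agarwal, Apfelbaum, Purdy and Sharir~\cite{AAPS} proved $O(n^{12/5})$ in $\reals^4$ and $O(n^{8/3})$ in $\reals^5$, and Do~\cite{Do} improved the former to $O(n^{26/11+\eps})$. The bound for $\reals^5$ is still the one recorded by Clemen, Dumitrescu and Liu~\cite{CDL}, who determine the leading constant for $d\ge6$. For triangles of one fixed size the five-dimensional problem is solved, and we will use this result.

\begin{theorem}[Agarwal and Sharir~\cite{AS}]\label{cong}
Any $n$ points in $\reals^5$ span $O(n^{7/3})$ triangles congruent to a given triangle.
\end{theorem}

Non-degeneracy was introduced, for hyperplanes, by Elekes and T\'oth~\cite{ET}. It was carried over to spheres in~\cite{AAPS}, with sharper bounds by Apfelbaum and Sharir~\cite{ApS} in $\reals^3$ and by Do~\cite{Do} in $\reals^4$. Sharir and Solomon~\cite{SS} dispensed with the hypothesis in $\reals^3$. They split the incidence graph into complete bipartite graphs, each carried by a circle, and a small remainder. They first treat points on a surface, and then reach arbitrary point sets by polynomial partitioning. Their decomposition is the starting point of this paper.

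\paragraph{Main Theorem.}
\begin{theorem}\label{main}
Fix integers $1\le j<d$ and $3\le s\le j+2$, and reals $\beta<1$ and $\eps>0$. Let $P$ be a set of $m$ points in $\reals^d$, and let $\cS$ be a family of $j$-spheres, with repetitions allowed. Assume that any $s$ affinely independent points of $P$ lie on at most $K$ members of $\cS$, and that every member carries a $\beta$-non-degenerate subset of $P$ of size at least $k$. Then
$$
|\cS|=O\left(Km^{\eps}\left[\Big(\frac mk\Big)^{s}k^{-(s-1)/j}+\Big(\frac mk\Big)^{s-2}\right]\right),
$$
where the implied constant depends on $d$, $\beta$ and $\eps$.
\end{theorem}

\noindent{\bf Remark.} For distinct spheres we may take $s=j+2$ and $K=1$, which gives the bound in the abstract. Up to the factor $m^\eps$, the cases $j=1,2,3$ recover the bounds of~\cite{PS}, \cite{ApS} and~\cite{Do}, respectively. We will need both the new case $j=4$ and the option of taking $s<j+2$.

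\paragraph{Applications.}
In the next two theorems $\Delta$ is a fixed triangle with non-collinear vertices, and $\eps>0$ is arbitrary.

\begin{theorem}\label{four}
(a) Any $n$ points in $\reals^4$ span $O(n^{16/7+\eps})$ triangles similar to $\Delta$.

(b) Any $n$ points on a $4$-sphere in $\reals^5$ span $O(n^{7/3})$ triangles similar to $\Delta$. For equilateral $\Delta$ this is tight. Moreover, if triangles of at most two exceptional sizes are disregarded, only $O(n^{16/7+\eps})$ remain.
\end{theorem}

\begin{theorem}\label{five}
Any $n$ points in $\reals^5$ span $O(n^{12/5+\eps})$ triangles similar to $\Delta$.
\end{theorem}

Theorem~\ref{four}(b) is a complete answer to the question on the $4$-sphere. For all of $\reals^5$ we fall short of one: the exponent is now known to lie between $7/3$ and $12/5$, rather than between $7/3$ and $8/3$.

\paragraph{The technique.}
Following Sharir and Solomon~\cite{SS}, we do not forbid complete bipartite subgraphs. We index each of them by the subsphere that carries it, and bound the rest by partitioning the variety on which the points lie. Here the carriers have all dimensions, and the decomposition is applied twice: to the spheres centered at one vertex of a triangle, and to the spheres determined by two vertices. Each kind of carrier restricts the positions of the other vertices, and this is what makes its complete bipartite graphs affordable.

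To prove Theorem~\ref{main} we count tuples of points that share a cell, an idea used in~\cite{ET}, in a hierarchy of constant-degree partitions of the type developed in~\cite{GK,ST,FPSSZ,MP}. The difficulty is that a non-degenerate set can become degenerate inside a cell. We deal with this by taking the points of a tuple from different levels of the hierarchy. Fixing one vertex and counting a repeated distance on a sphere around it is a device from~\cite{AS}.

Section~\ref{sec:main} proves Theorem~\ref{main}. Section~\ref{sec:four} sets up the count of triangles and proves Theorem~\ref{four}, and Section~\ref{sec:five} proves Theorem~\ref{five}.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We may assume that $\beta\ge1/2$. We use two known facts, in which $Z(g)$ is the zero set of $g$ and a \emph{cell} is a connected component of $\reals^d\setminus Z(g)$.

\begin{enumerate}
\item[(A)] \cite{MP} Let $V\subset{\mathbb C}^d$ be an irreducible variety of dimension $D\ge1$, let $P'\subset V\cap\reals^d$ be finite, and let $r>1$. There is a real polynomial $g$ of degree $O(r)$, not vanishing identically on $V$, such that every cell contains at most $|P'|/r^D$ points of $P'$.
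\item[(B)] \cite{BB,ST} The real points of a variety of dimension at most $e$ and of bounded degree meet $O((\deg g)^e)$ cells.
\end{enumerate}
The implied constants depend only on $d$ and on the degree of the variety.

\paragraph{A partition tree.}
Put $\delta_d=1$. For $D=d,d-1,\dots,1$ in turn, define the following constants. Let $C_D\ge1$ be such that, when (A) is applied to a variety $V$ of degree at most $\delta_D$, any intersection of $V$ with a complexified sphere, if it has dimension at most $e$, meets at most $C_Dr^e$ cells. This is possible by (B). Choose $r_D$ with
$$
r_D^{\eps}\ge2^{d+3}C_D .
$$
Let $\delta_{D-1}$ bound the number and the degrees of the irreducible components of $V\cap Z(g)$ when $r=r_D$. Such a bound exists by B\'ezout's theorem.

Each node $v$ of the tree has a nonempty set $P_v\subset P$ and an irreducible variety $V_v\supset P_v$, of some dimension $D$ and of degree at most $\delta_D$. The root has $P$ and ${\mathbb C}^d$. If $|P_v|\ge2$, apply (A) with $r=r_D$. Each cell that meets $P_v$ gives a \emph{cell child}, with the same variety. The points of $P_v\cap Z(g)$ are distributed among the components of $V_v\cap Z(g)$, and each nonempty part gives a \emph{wall child}, whose variety is that component.

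A path from the root has at most $d$ steps to wall children. The product of the values $r_D$ over its steps to cell children is at most $m$. Since $r_D\ge2^{(d+3)/\eps}$, its length is at most
\begin{equation}\label{depth}
d+\frac{\eps\log_2m}{d+3}.
\end{equation}

\paragraph{Weights.}
For $p,q\in P$ let $\omega(p,q)$ be the sum of $1/|P_v|$ over all nodes $v$ with $p,q\in P_v$. For fixed $p$, the sum $\sum_q\omega(p,q)$ is the number of nodes that contain $p$, which is $O(\log m)$. Give the tuple $(q_1,\dots,q_s)$ the weight $\prod_{l=2}^s\omega(q_1,q_l)$. For $S\in\cS$, let $W(S)$ be the total weight of the affinely independent $s$-tuples in $P\cap S$. Then
$$
\sum_{S\in\cS}W(S)=O(Km\log^{s-1}m).
$$
After rescaling $\eps$, the theorem will follow if we show that every $S\in\cS$ satisfies
\begin{equation}\label{goal}
W(S)=\Omega\left(m^{-O(\eps)}\,k\cdot\min\left\{\Big(\frac km\Big)^{s-1}k^{(s-1)/j},\ \Big(\frac km\Big)^{s-3}\right\}\right).
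\end{equation}

\paragraph{Following one sphere down the tree.}
Fix $S$ and its non-degenerate set $Q$. We select certain nodes $v$, together with nonempty sets $Q_v\subset Q\cap P_v$, so that no proper subflat of $\aff Q_v$ contains more than $\beta|Q_v|$ points of $Q_v$. The root is selected with the set $Q$. Put
$$
j_v=\dim\aff Q_v-1,\qquad \Sigma_v=S\cap\aff Q_v .
$$
We stop at $v$ if $j_v\le0$, in which case $|Q_v|\le2$. We also stop if $j_v\ge1$ and $P_v\subset\Sigma_v$.

Suppose that we do not stop. Then $V_v$ is not contained in the complexification of $\Sigma_v$, so their intersection has dimension at most $e=\min\{j_v,D-1\}$, where $D=\dim V_v$. Hence $Q_v$ meets at most $C_Dr_D^e$ cell children and at most $\delta_{D-1}$ wall children. Select the cell children that have at least $|Q_v|/(4C_Dr_D^e)$ points of $Q_v$, and the wall children that have at least $|Q_v|/(4\delta_{D-1})$. Together they contain at least half of $Q_v$.

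In a selected child $w$, start with the set $Q_v\cap P_w$. As long as a proper subflat of its affine hull contains more than a $\beta$-fraction of it, keep only the points in that subflat. This happens at most $d$ times, so at least a $2^{-d}$-fraction survives. The result is $Q_w$. For a cell child, the choice of $r_D$ gives $|Q_w|\ge|Q_v|r_D^{-e-\eps}$, and therefore
\begin{equation}\label{step}
|Q_w|\ge|Q_v|\,r_D^{-j_v-\eps},\qquad
\frac{|Q_w|}{|P_w|}\ge\frac{|Q_v|}{|P_v|}\,r_D^{1-\eps}.
\end{equation}
For a wall child, the size $|Q_v|$ and the density $|Q_v|/|P_v|$ drop by at most a constant factor.

Each step retains, in total, at least a $2^{-d-1}$-fraction of the points. By (\ref{depth}), the sets $Q_v$ at the stopping nodes contain $\Omega(m^{-\eps}k)$ points altogether. Let $q_1$ be one of these points, and let $v$ be its stopping node. We bound from below the weight of the tuples that begin with $q_1$. Summing over $q_1$ will then give (\ref{goal}).

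\paragraph{The case $j_v\le0$.}
Along the path from the root to $v$, the numbers $j_w$ do not increase. For $1\le e\le j$, let $v_e$ be the last node on the path with $j_{v_e}\ge e$. Let $g_e$ be the product of the values $r_D$ over those steps of the path that go from a node $w$ with $j_w\ge e$ to a cell child. Thus $g_1\ge\dots\ge g_j$. Since $|Q_v|\le2$, the two inequalities in (\ref{step}) give
$$
g_1\cdots g_j=\Omega(m^{-\eps}k),\qquad
\frac{|Q_{v_e}|}{|P_{v_e}|}=\Omega\Big(m^{-\eps}g_e\,\frac km\Big).
$$
In the second estimate, the single step that leaves $v_e$ affects only the constant.

Choose $q_2$ from $Q_{v_1}$, and for $l=3,\dots,s$ choose $q_l$ from $Q_{v_{l-2}}$, each time outside the affine hull of the earlier points. That hull has dimension $l-2$, which is less than the dimension of the hull of the set from which we are choosing. So at least a $(1-\beta)$-fraction of the set is available. A point $q_l$ taken from $Q_{v_e}$ has $\omega(q_1,q_l)\ge1/|P_{v_e}|$. The resulting tuples therefore have total weight
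$$
\Omega\Big(m^{-O(\eps)}(k/m)^{s-1}\,g_1\cdot g_1g_2\cdots g_{s-2}\Big).
$$
Since the $g_e$ are non-increasing, $g_1\cdot g_1g_2\cdots g_{s-2}\ge(g_1\cdots g_j)^{(s-1)/j}$. This gives the first term of the minimum in (\ref{goal}).

\paragraph{The case $P_v\subset\Sigma_v$.}
Here $|P_v|\ge3$, and all of $P_v$ lies on $S$. Let $q_2,q_3$ be any two further points of $P_v$. Three distinct points on a sphere are affinely independent, and these choices contribute a factor of at least $(|P_v|-1)(|P_v|-2)/|P_v|^2\ge2/9$. Choose $q_4,\dots,q_s$ from $Q$, each outside the hull of the earlier points. Each of these choices contributes a factor of at least $(1-\beta)k/m$. This gives the second term of the minimum, and finishes the proof. $\Box$

\section{Similar triangles in four dimensions}\label{sec:four}

We first develop a framework that serves for both theorems. Let $X$ be $\reals^4$, $\reals^5$, or the unit sphere in $\reals^5$, and let $P\subset X$ have $n$ points. Order the vertices of $\Delta$ so that the angles at the first two are acute. For suitable constants $\lambda,\mu>0$, we must count the triples $(a,b,c)\in P^3$ with
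$$
|ab|=r>0,\qquad|ac|=\lambda r,\qquad|bc|=\mu r .
$$
We call $r$ the \emph{size} of the triple. Acuteness at $a$ means that $\tau_0=(1+\lambda^2-\mu^2)/2>0$. Put
$$
S(a,r)=\{c\in X:|ac|=\lambda r\},\qquad
\sigma_{ab}=\{c\in S(a,r):|bc|=\mu r\},\quad\text{where }r=|ab|.
$$

\paragraph{Determining a vertex.}
\begin{lemma}\label{pin}
Let $\tau\ne0$, and let $c_1,\dots,c_{D-1}\in\reals^D$ be affinely independent. At most two vectors $b$ of a prescribed length satisfy $b\cdot c_l=\tau$ for all $l$.
\end{lemma}
\begin{proof}
If such a vector exists, the $c_l$ lie in a hyperplane that misses the origin, so they are linearly independent. The solutions of the linear system then form a line.
\end{proof}

If $X$ is a flat, our triples satisfy $(b-a)\cdot(c-a)=\tau_0r^2$. If $X$ is the unit sphere, then $a\cdot b$ and $a\cdot c$ are determined by $r$, and the projections $b',c'$ of $b,c$ onto $a^\perp$ satisfy $b'\cdot c'=\tau_0r^2-\lambda^2r^4/4$. In the spherical case, call $r$ \emph{exceptional} if this quantity vanishes or if $\lambda r=\sqrt2$. There are at most two exceptional sizes, and we disregard them from now on. Lemma~\ref{pin} yields the following.

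\begin{enumerate}
\item[(D)] Given $a$ and $r$, any $\dim X-1$ affinely independent points lie on $\sigma_{ab}$ for at most two points $b\in X$ with $|ab|=r$.
\end{enumerate}

\paragraph{The decomposition.}
Let $0<\eta\le1/2$, and let $S$ be a sphere of dimension at least $1$. Start with $P\cap S$. As long as a proper subflat of $\aff S$ contains more than an $\eta$-fraction of the remaining points, delete the points in that subflat. This stops after $O(\eta^{-1}\log n)$ rounds. We call what is left the \emph{$\eta$-core} of $S$. All choices are fixed once and for all, so the core depends only on $S$ and $\eta$. It is either empty or $\eta$-non-degenerate on $S$.

Each deleted subflat meets $S$ in a sphere of lower dimension, or in at most two points. By induction on the dimension, if $\dim S\le4$ then $P\cap S$ is covered by $O((\eta^{-1}\log n)^4)$ sets, each of which is the $\eta$-core of a subsphere of $S$ (possibly $S$ itself) or has at most two points. Let $L=O(\log^4n)$ be this bound for $\eta=1/2$.

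For every pair $(a,b)$, cover $P\cap\sigma_{ab}$ in this way, with $\eta=1/(2L)$. The sets with at most two points account for $n^{2+o(1)}$ triples. Each nonempty core $R$ in the cover, belonging to a subsphere $\Gamma\subset\sigma_{ab}$, gives an \emph{entry} $(a,b,\Gamma)$ of \emph{mass} $|R|$. Each pair $(a,b)$ has $n^{o(1)}$ entries, and it suffices to bound the total mass.

Next, cover each set $P\cap S(a,r)$ using $\eta=1/2$. For an entry $(a,b,\Gamma)$ with $|ab|=r$, choose a member $Q$ of this cover such that $R'=R\cap Q$ has at least $|R|/L$ points. Then $R'$ is $\frac12$-non-degenerate on $\Gamma$. In particular it has more than two points, so $Q$ is the $\frac12$-core of a subsphere $\Sigma\subset S(a,r)$, and $\Gamma\subset\Sigma$. We call $(a,r,\Sigma)$ the \emph{hub} of the entry.

\paragraph{The basic inequalities.}
Suppose that, for some $\nu_0>0$ and infinitely many $n$, some collection of entries has mass at least $n^{2+\nu_0}$. Classify its entries by $i=\dim\Sigma$, by $j=\dim\Gamma$, and by the sizes of $Q$ and $R'$ up to factors of $2$. For later use, classify them also by whether $b\in\aff\Sigma$, whether $b\in\Sigma$, and whether $\mu r$ is $\sqrt2$ times the radius of $\Sigma$. There are $n^{o(1)}$ classes, and we keep one of largest mass. Along a subsequence, the discrete data are constant and the following hold up to factors of $n^{o(1)}$:
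\begin{itemize}
\item the class has mass $n^{2+\nu}$, where $\nu\ge\nu_0$;
\item $|Q|=n^x$ and $|R'|=n^y$, where $y\le x\le1$;
\item there are $n^u$ hubs, and they involve $n^w$ distinct spheres $\Sigma$;
\item the largest number of entries with a common hub is $n^v$.
\end{itemize}
There are at most $n^{2+o(1)}$ entries. Also, for fixed $a$ the spheres $S(a,r)$ are disjoint, and each has at most $L$ sets in its cover. Hence
\begin{equation}\label{basic}
\nu\le y,\qquad u\le2-x,\qquad2+\nu\le u+v+y .
\end{equation}
Theorem~\ref{main}, applied to the distinct spheres $\Sigma$ with $s=i+2$ and arbitrarily small $\eps$, gives
\begin{equation}\label{w}
w\le\max\Big\{(i+2)(1-x)-\frac{i+1}{i}\,x,\ \ i(1-x)\Big\}.
\end{equation}
Since $i\le4$, it follows that
\begin{equation}\label{wbig}
w\le i(1-x)\qquad\text{whenever }x\ge2/3 .
\end{equation}

Now fix a hub, and apply Theorem~\ref{main} to its point set $Q$ and to the spheres $\Gamma$ of its entries. Suppose that, for every hub, any three points lie on $\Gamma$ for at most $n^{\kappa+o(1)}$ of its entries. Taking $s=3$ bounds $v$, and (\ref{basic}) then gives
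\begin{equation}\label{L3}
\nu\le u-2+\kappa+\max\{3x-(2+2/j)y,\ x\}.
\end{equation}
Suppose instead that $j\ge2$, and that any four affinely independent points lie on $\Gamma$ for at most $n^{o(1)}$ entries of a hub. Taking $s=4$ gives
\begin{equation}\label{L4}
\nu\le u-2+\max\{4x-(3+3/j)y,\ 2x-y\}.
\end{equation}
If $i=j$ then $\Gamma=\Sigma$, so $v\le\kappa$ in the first situation and $v=0$ in the second. By (\ref{basic}), this gives $\nu\le\kappa$ and $\nu\le0$, respectively.

Finally, the points $b$ and $c$ determine the size $r$. If $\Sigma$, $b$ and $c\in Q$ together leave only $O(1)$ choices for $a$, then counting the triples $(\Sigma,b,c)$ gives
\begin{equation}\label{axis}
\nu\le w+x-1 .
\end{equation}

\paragraph{Proof of Theorem~\ref{four}.}
Let $\dim X=4$, and suppose that $\nu>2/7$. By (D), inequality (\ref{L3}) holds with $\kappa=0$, and so $j<i\le3$. The second term of the maximum in (\ref{L3}) would give $\nu\le0$. Therefore
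\begin{equation}\label{4d}
(3+2/j)\,\nu\le u+3x-2\le2x .
\end{equation}

\noindent(i) Suppose that $i=3$. Then $\Sigma=S(a,r)$, which determines the hub up to two choices, so $u\le w$. By (\ref{4d}) we have $x\ge2\nu>4/7$. Combining (\ref{4d}) with (\ref{w}),
$$
4\nu\le\max\{3-10x/3,\ 1\}<8/7,
$$
a contradiction.

\smallskip
\noindent(ii) Suppose that $i=2$ and $j=1$. By (\ref{4d}) we have $x>5/7$, so $w\le2-2x$. We check that $\Sigma$, $b$ and $c$ leave at most two choices for $a$. If $X=\reals^4$, then $a$ lies on the axis line of $\Sigma$, at a known distance from $b$. If $X$ is the unit sphere, then $a\cdot c'=1-\lambda^2r^2/2\ne0$ for all $c'\in\Sigma$, and Lemma~\ref{pin} applies with $D=5$. Thus (\ref{axis}) gives $\nu\le1-x<2/7$, again a contradiction.

\smallskip
This proves (a), and also the last assertion of (b). By Theorem~\ref{cong}, each exceptional size contributes $O(n^{7/3})$ triangles, and $16/7<7/3$. The construction in the introduction shows that the resulting bound is tight. $\Box$

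\section{Proof of Theorem~\ref{five}}\label{sec:five}

Now let $X=\reals^5$. The new feature is that a single circle $\Gamma$ can lie on $\sigma_{ab}$ for many points $b$, even when $a$ is fixed. We begin by limiting this multiplicity.

\paragraph{The complete bipartite graphs carried by circles.}
Fix a circle $\Gamma$ with center $o$. Form a bipartite graph on two copies of $P$, with an edge $(a,b)$ for each entry $(a,b,\Gamma)$. Either endpoint of an edge determines $r$, through its distance to the points of $\Gamma$. Hence $r$ is constant on each connected component.

The vectors $a-o$ and $b-o$ lie in the three-dimensional space orthogonal to the plane of $\Gamma$. They are nonzero, because $a=o$ or $b=o$ would make the angle at that vertex a right angle. Their lengths, and the angle between them, depend only on $r$. A fixed angle occurs $O(N^{4/3})$ times among $N$ unit vectors in $\reals^3$~\cite{CEGSW}. Consequently every subgraph has a vertex of degree $O(n^{1/3})$. Deleting such vertices one at a time, we assign each edge to one of its endpoints so that each vertex receives $O(n^{1/3})$ edges.

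Exchanging $a$ with $b$, and $\lambda$ with $\mu$, exchanges the two kinds of assignment and preserves our hypotheses. It is therefore enough to bound the mass of the entries for which either $\dim\Gamma\ge2$, or $\Gamma$ is a circle and the entry is assigned to $a$. We apply the framework of Section~\ref{sec:four} to these entries, and suppose that $\nu>2/5$.

\paragraph{The case $j=1$.}
Three points determine $\Gamma$, so (\ref{L3}) holds with $\kappa=1/3$. Both $i=1$ and the second term of the maximum in (\ref{L3}) would give $\nu\le1/3$. Hence $i\ge2$ and
\begin{equation}\label{circ}
5\nu\le u+3x-2+\kappa\le2x+\kappa .
\end{equation}
In particular $x>5/6$, so (\ref{wbig}) applies.

\smallskip
\noindent(i) Suppose that $i=4$. Then $\Sigma$ determines the hub, so $u\le w\le4-4x$. Now (\ref{circ}) gives $5\nu\le7/3-x<3/2$, a contradiction.

\smallskip
\noindent(ii) Suppose that $i=3$, or that $i=2$ and $b\notin\aff\Sigma$. Fix $\Sigma$, $b$ and $c$. If $i=3$, then $a$ lies on the axis line of $\Sigma$, at a known distance from $b$. If $i=2$, then $a$ lies in the axis plane of $\Sigma$, at known distances from the center of $\Sigma$ and from the projection of $b$ onto that plane, and these two points are distinct. In both cases there are at most two choices for $a$. By (\ref{axis}), $\nu\le(i-1)(1-x)<1/3$, a contradiction.

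\smallskip
\noindent(iii) Suppose that $i=2$ and $b\in\aff\Sigma$. Given the hub and $\Gamma$, the point $b$ lies on the axis line of $\Gamma$ within $\aff\Sigma$, at distance $\mu r$ from the points of $\Gamma$. This leaves two choices, so (\ref{circ}) holds with $\kappa=0$. Thus $5\nu\le2$, a contradiction.

\paragraph{The case $j\ge2$.}
By (D), inequality (\ref{L4}) holds, and so $j<i\le4$. Together with $u\le2-x$, it shows that
\begin{equation}\label{alt}
\nu+(3+3/j)\,y\le3x\qquad\text{or}\qquad\nu+y\le x .
\end{equation}
Since $y\ge\nu>2/5$ and $j\le3$, either alternative gives $x>2/3$. So (\ref{wbig}) applies again.

\smallskip
\noindent(i) Suppose that $i=4$. Then $u\le w\le4-4x$, and (\ref{L4}) gives
$$
\nu\le\max\{2-4y,\ 2-2x-y\}<2/5,
$$
a contradiction.

\smallskip
In the remaining cases $i=3$, $j=2$ and $w\le3-3x$. Let $o$ and $\rho$ be the center and the radius of $\Sigma$. The point $a$ lies on the axis line of $\Sigma$, so $a=o+te$ for a unit vector $e$ orthogonal to $\aff\Sigma$.

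\smallskip
\noindent(ii) Suppose that $b\notin\Sigma$. The condition $|ac|=\lambda|ab|$ reads
$$
\rho^2+t^2=\lambda^2\big(|b-o|^2-2t\,e\cdot(b-o)+t^2\big).
$$
This is an identity in $t$ only when $\lambda=1$ and $b\in\Sigma$. Hence $\Sigma$ and $b$ leave at most two choices for $a$, and there are at most $n^{w+1+o(1)}$ entries. It follows that $\nu\le w+y-1\le2-3x+y$. By (\ref{alt}), either $2\nu+7y/2\le2$ or $4\nu+2y\le2$. Both contradict $y\ge\nu>2/5$.

\smallskip
\noindent(iii) Suppose that $b\in\Sigma$ and $\mu r=\sqrt2\rho$. Then $\Sigma$ determines $r$, and hence determines $a$ up to two choices. So $u\le w$, and (\ref{L4}) gives
$$
\nu\le\max\{1+x-9y/2,\ 1-x-y\}<1/5,
$$
a contradiction.

\smallskip
\noindent(iv) Suppose that $b\in\Sigma$ and $\mu r\ne\sqrt2\rho$. Every $c\in\Gamma$ satisfies
$$
(b-o)\cdot(c-o)=\rho^2-\mu^2r^2/2\ne0 .
$$
Apply Lemma~\ref{pin} in the four-dimensional flat $\aff\Sigma$, with origin $o$. It shows that, for a given hub, three points of $\Gamma$ leave at most two choices for $b$. Thus (\ref{L3}) holds with $\kappa=0$, and gives $4\nu\le2x$, so $x>4/5$. As before, $\Sigma$, $b$ and $c$ leave at most two choices for $a$. By (\ref{axis}), $\nu\le2-2x<2/5$, a contradiction.

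\smallskip
No case remains, so $\nu\le2/5$, and Theorem~\ref{five} follows. $\Box$

\section{Discussion}

We have determined the largest number of equilateral triangles among $n$ points on a $4$-sphere, up to a constant factor, and have lowered the upper bounds for similar triangles in $\reals^4$ and $\reals^5$. Several questions remain open.

\smallskip
\noindent(i) Is $7/3$ the correct exponent in all of $\reals^5$? Our bound is reached at $x=2/3$ and $y=2/5$, among other places, and there the second term of Theorem~\ref{main} dominates. That term cannot be dropped in general. Take about $jm/k$ generic circles through two common points of $\reals^{j+1}$, with about $k/j$ points on each. Any $j$ of these circles lie on a common $j$-sphere, on which their points are $\beta$-non-degenerate when $\beta>1-1/j$ and $k$ is large. This gives $\Omega((m/k)^j)$ spheres. One might do better by exploiting more fully the fact that our spheres are centered at points of $P$.

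\smallskip
\noindent(ii) Does Theorem~\ref{four}(b) extend from spheres to all hypersurfaces of bounded degree in $\reals^5$?

\smallskip
\noindent(iii) In $\reals^4$ the exponent lies between $2$ and $16/7$. We know of no construction with an exponent larger than $2$.

\smallskip
\noindent(iv) Theorem~\ref{main} and the decomposition into cores are available in every dimension, so they may also be useful for patterns with more than three points.

\begin{thebibliography}{99}
\bibitem{AF} B. M. \'Abrego and S. Fern\'andez-Merchant, On the maximum number of equilateral triangles I, \emph{Discrete Comput. Geom.} 23 (2000), 129--135.
\bibitem{AAPS} P. K. Agarwal, R. Apfelbaum, G. Purdy and M. Sharir, Similar simplices in a $d$-dimensional point set, \emph{Proc. 23rd Sympos. Comput. Geom.} (2007), 232--238.
\bibitem{AS} P. K. Agarwal and M. Sharir, The number of congruent simplices in a point set, \emph{Discrete Comput. Geom.} 28 (2002), 123--150.
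\bibitem{ApS} R. Apfelbaum and M. Sharir, Non-degenerate spheres in three dimensions, \emph{Combin. Probab. Comput.} 20 (2011), 503--512.
\bibitem{BB} S. Barone and S. Basu, Refined bounds on the number of connected components of sign conditions on a variety, \emph{Discrete Comput. Geom.} 47 (2012), 577--597.
\bibitem{CEGSW} K. Clarkson, H. Edelsbrunner, L. Guibas, M. Sharir and E. Welzl, Combinatorial complexity bounds for arrangements of curves and spheres, \emph{Discrete Comput. Geom.} 5 (1990), 99--160.
\bibitem{CDL} F. C. Clemen, A. Dumitrescu and D. Liu, The number of regular simplices in higher dimensions, \emph{Bull. London Math. Soc.} (2026), arXiv:2507.19841.
\bibitem{Do} T. Do, Nondegenerate spheres in four dimensions, \emph{Discrete Comput. Geom.} 68 (2022).
\bibitem{ET} G. Elekes and Cs. D. T\'oth, Incidences of not-too-degenerate hyperplanes, \emph{Proc. 21st Sympos. Comput. Geom.} (2005), 16--21.
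\bibitem{EHP} P. Erd\H{o}s, D. Hickerson and J. Pach, A problem of Leo Moser about repeated distances on the sphere, \emph{Amer. Math. Monthly} 96 (1989), 569--575.
\bibitem{EP} P. Erd\H{o}s and G. Purdy, Some extremal problems in geometry III, \emph{Proc. 6th Southeastern Conf. Combinatorics, Graph Theory and Computing} (1975), 291--308.
\bibitem{FPSSZ} J. Fox, J. Pach, A. Sheffer, A. Suk and J. Zahl, A semi-algebraic version of Zarankiewicz's problem, \emph{J. Eur. Math. Soc.} 19 (2017), 1785--1810.
\bibitem{GK} L. Guth and N. H. Katz, On the Erd\H{o}s distinct distances problem in the plane, \emph{Ann. of Math.} 181 (2015), 155--190.
\bibitem{MP} J. Matou\v{s}ek and Z. Pat\'akov\'a, Multilevel polynomial partitions and simplified range searching, \emph{Discrete Comput. Geom.} 54 (2015), 22--41.
\bibitem{PS} J. Pach and M. Sharir, On the number of incidences between points and curves, \emph{Combin. Probab. Comput.} 7 (1998), 121--127.
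\bibitem{SSZ} M. Sharir, A. Sheffer and J. Zahl, Improved bounds for incidences between points and circles, \emph{Combin. Probab. Comput.} 24 (2015), 490--520.
\bibitem{SS} M. Sharir and N. Solomon, Distinct and repeated distances on a surface and incidences between points and spheres, arXiv:1604.01502 (2016).
\bibitem{ST} J. Solymosi and T. Tao, An incidence theorem in higher dimensions, \emph{Discrete Comput. Geom.} 48 (2012), 255--280.
\end{thebibliography}

\end{document}
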